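# Lindström theorems for the guarded and two-variable fragments: the continuum is the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when compactness and invariance under the appropriate back-and-forth equivalence characterise the guarded fragment, two-variable logic, and modal logic with the global modality. Compactness for sets of $2^{\aleph_0}$ formulas suffices, so the Tarski union property and the Łoś property can be dropped from the known characterisations. No smaller cardinal suffices: each of the three logics has a proper invariant extension that is compact for all smaller sets and has the Löwenheim–Skolem property. This settles a problem left open by van Benthem, ten Cate and Väänänen. All results are proved in ZFC.

## 1. Introduction

Let $F$ be modal logic with the global modality $\mathrm{ML}[\forall]$, the guarded fragment $\mathrm{GF}$ [1], or two-variable logic $\mathrm{FO}^2$. Let $\sim_F$ be, respectively, global bisimilarity, guarded bisimilarity, or 2-pebble equivalence. The analogue of Lindström's theorem [6] would be a positive answer to the following question.

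> Is every compact, $\sim_F$-invariant extension of $F$ equivalent to $F$?

### Previous results

- Van Benthem [2], improving on de Rijke [9], proved the corresponding statement for basic modal logic, assuming closure under relativisation.
- Van Benthem, ten Cate and Väänänen [3] proved it for $\mathrm{FO}^k$ with $k\ge3$ and for a local variant of $\mathrm{GF}$, in both cases over unary and binary relations. Their framework fixes a countable vocabulary. They left open the problem of finding "Lindström theorems for the two-variable fragment or the full guarded fragment".
- Otto and Piro [8] characterised $\mathrm{ML}[\forall]$ and $\mathrm{GF}$ under the additional hypothesis of the Tarski union property. Otto's 2026 survey [7] still states the theorem for $\mathrm{GF}$ in this form.
- Härtter and Otto [5] characterised a class of logics that includes $\mathrm{FO}^2$, with compactness replaced by the stronger hypothesis that Łoś's theorem holds.

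### New results

Write $\mathfrak c=2^{\aleph_0}$. A logic is *$\kappa$-compact* if every finitely satisfiable set of at most $\kappa$ formulas is satisfiable.

**Theorem A.** Let $F$ be $\mathrm{ML}[\forall]$, $\mathrm{GF}$, or $\mathrm{FO}^k$ with $k\geq 2$. Every $\mathfrak c$-compact, $\sim_F$-invariant logic extending $F$ is equivalent to $F$.

Closure under relativisation, renaming or quantification is not assumed.

**Theorem B.** Let $F$ be $\mathrm{ML}[\forall]$, $\mathrm{GF}$ or $\mathrm{FO}^2$. There is an extension $F(Q)$ of $F$ by one generalised quantifier with the following properties.

1. It is closed under Boolean operations, renaming, relativisation and the quantifiers of $F$. Each formula uses finitely many symbols, and a countable vocabulary has countably many formulas.
2. It is $\sim_F$-invariant.
3. Every finitely satisfiable set of fewer than $\mathfrak c$ formulas has a model. If the set is countable, it has a countable model.
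4. Some sentence of $F(Q)$ is not preserved under elementary equivalence. In particular, $F(Q)$ is not contained in first-order logic.

The two theorems immediately give the following.

**Corollary C.** Let $F$ be $\mathrm{ML}[\forall]$, $\mathrm{GF}$ or $\mathrm{FO}^2$.

- For infinite $\kappa$, the logic $F$ is maximal among $\kappa$-compact $\sim_F$-invariant logics if and only if $\kappa\ge\mathfrak c$. For $\kappa=\aleph_1$, maximality is therefore equivalent to the continuum hypothesis.
- The question above has a positive answer when vocabularies of any size are allowed. It has a negative answer in the countable framework of [3], even if the Löwenheim–Skolem property is also required.

In particular, Theorem 2.3 of [3], that every compact extension of $\mathrm{FO}^3$ with the Löwenheim–Skolem property is contained in first-order logic, fails for $\mathrm{FO}^2$.

### Method

We use *names* to make structure visible to a bisimulation-invariant language. Zoghifard and Pourmahdian [11] use names in two similar ways.

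In [11, §3.3], following [8], new predicates name a witness for each type at each world. The construction must then be iterated, which requires the union property. For Theorem A we let one predicate name a *best approximate* witness at all points simultaneously, so that no iteration is needed. The choice of approximate witnesses resembles the classical proof that ultraproducts are $\aleph_1$-saturated [4].

In [11, §2.2], each world is given a name, and the frame is recovered from the image of the naming map. For Theorem B we have no objects to serve as names, so we name points by sets of reals that bisimulations preserve. When the names are unique, an invariant quantifier can see the actual graph, and we can assign its truth values by a Bernstein-style diagonalisation. Quantifiers that read sets of reals from a structure were used for other non-maximality results by Shelah and Väänänen [10].

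## 2. Definitions

Vocabularies are relational and may have any cardinality. For $\mathrm{ML}[\forall]$ and $\mathrm{FO}^2$, symbols are unary or binary. For $\mathrm{GF}$ and for $\mathrm{FO}^k$ with $k\ge3$, all positive arities are allowed.

The logic $\mathrm{ML}[\forall]$ has a diamond for each binary symbol and a global diamond, whose dual we write $\mathsf A$. We identify its formulas with their standard translations. The logic $\mathrm{GF}$ is generated from atoms, including equalities, by Boolean operations and quantification $\exists\bar y(\alpha\wedge\psi)$, where the atom $\alpha$ contains all free variables of $\psi$. A set is *guarded* if it is a singleton or the set of entries of a tuple in some relation. The logic $\mathrm{FO}^k$ is first-order logic with equality and $k$ variables.

Fix a countable, possibly empty, tuple of free variables. It has length one for $\mathrm{ML}[\forall]$ and at most $k$ for $\mathrm{FO}^k$. Formulas are evaluated in correspondingly pointed structures $(A,\bar a)$. We write $(A,\bar a)\sim_F(B,\bar b)$ in the following cases.

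- $\mathrm{ML}[\forall]$: the distinguished points are related by a bisimulation that is *global*, meaning that its domain is $A$ and its range is $B$.
- $\mathrm{GF}$: the map $\bar a\mapsto\bar b$ belongs to a set $Z$ of partial isomorphisms with the following property. For $f\in Z$ and guarded $U\subseteq A$, some $g\in Z$ with domain $U$ agrees with $f$ on $U\cap\operatorname{dom}f$; and symmetrically for $B$.
- $\mathrm{FO}^k$: the map $\bar a\mapsto\bar b$ belongs to a set $Z$ of partial isomorphisms of size at most $k$, closed under restriction, whose members of size less than $k$ have the back and forth properties in $Z$.

By the usual induction, these relations and maps preserve $F$-formulas.

A *logic* $L$ assigns to each vocabulary $\tau$ a set $L[\tau]$ of formulas, closed under Boolean operations, with an isomorphism-invariant satisfaction relation. If $\sigma\subseteq\tau$, then $L[\sigma]\subseteq L[\tau]$, and the truth of an $L[\sigma]$-formula depends only on the $\sigma$-reduct. We require that the truth of each formula depends on only countably many symbols. This weakens the usual finite occurrence condition, assumed for example in [5, 11]. Extension and equivalence of logics refer to expressive power.

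## 3. Proof of Theorem A

Let $L$ be as in the theorem. Fix $\varphi\in L[\tau]$ and a countable $\sigma\subseteq\tau$ on which it depends. By interpreting the other symbols as empty, we regard $\varphi$ as a $\sim_F$-invariant property of pointed $\sigma$-structures.

A *chain* is a sequence $\gamma=(\gamma_n)_{n<\omega}$ with $\gamma_n=\gamma_0\wedge\psi_1\wedge\dots\wedge\psi_n$, where the $\psi_i$ are $F$-formulas over $\sigma$, subject to the following conventions.

- For $\mathrm{GF}$, the free variables are split as $\bar x\bar y$ with $\bar y$ nonempty, and $\gamma_0$ is an atom containing exactly these variables.
- For $\mathrm{FO}^k$, the free variables are among a list $\bar x y$ of at most $k$ variables, $\bar y$ is $y$, and $\gamma_0$ is $y=y$.
- For $\mathrm{ML}[\forall]$, $\gamma_0$ is $\top$, and the chain comes with a diamond $\Diamond$, possibly the global one.

There are at most $\mathfrak c$ chains. Call $A$ *$F$-saturated* if, whenever $A\models\exists\bar y\,\gamma_n(\bar a,\bar y)$ for all $n$, a single $\bar b$ satisfies all $\gamma_n(\bar a,\bar b)$. In the modal case, the requirement is that a point satisfying all $\Diamond\gamma_n$ has a $\Diamond$-successor satisfying all $\gamma_n$.

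**Lemma 1.** For every pointed $\sigma$-structure there is an $F$-saturated one that satisfies the same $F$-formulas and gives $\varphi$ the same truth value.

*Proof.* Let $(A,\bar a)$ be given. For each chain take a new relation symbol $W=W_\gamma$ outside $\tau$.

For $\mathrm{GF}$ and $\mathrm{FO}^k$, consider the sentences
$$\forall\bar x\bar y\,\bigl(\gamma_0(\bar x,\bar y)\to\exists\bar y\,W(\bar x,\bar y)\bigr),$$
$$\forall\bar x\bar y\,\Bigl(W(\bar x,\bar y)\to\bigl((\exists\bar y\,\gamma_n(\bar x,\bar y))\to\gamma_n(\bar x,\bar y)\bigr)\Bigr)\qquad(n<\omega).$$
They belong to $F$. In any model of them, if all $\gamma_n(\bar c,\bar y)$ are satisfiable, then some $\bar d$ satisfies $W(\bar c,\bar d)$, and this $\bar d$ satisfies every $\gamma_n(\bar c,\bar y)$.

The first sentence and those with $n\le l$ hold in an expansion of $A$. For each $\bar c$ satisfying $\exists\bar y\,\gamma_0$, let $n(\bar c)$ be the largest $n\le l$ with $A\models\exists\bar y\,\gamma_n(\bar c,\bar y)$, and put
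$$W=\{\bar c\bar d: A\models\gamma_{n(\bar c)}(\bar c,\bar d)\}.$$

For $\mathrm{ML}[\forall]$, let $W$ be unary and use
$$\mathsf A\bigl(\Diamond\gamma_n\to(\Diamond W\wedge\Box(W\to\gamma_n))\bigr)\qquad(n<\omega).$$
These again imply saturation for $\gamma$. To satisfy those with $n\le l$, first replace $A$ by its unravelling, the forest of all finite labelled paths in $A$. It is globally bisimilar to $A$, so the truth value of $\varphi$ is unchanged. If $\Diamond$ is not global, choose for each point with a $\Diamond$-successor one such successor satisfying $\gamma_n$ for the largest possible $n\le l$. Let $W$ be the set of chosen points. Distinct points have disjoint sets of successors, so the sentences hold. If $\Diamond$ is global, let $W$ consist of a single best point.

Now take these sentences for all chains, the $F[\sigma]$-theory of $(A,\bar a)$, and whichever of $\varphi,\neg\varphi$ holds there. Different chains use different symbols, so this set is finitely satisfiable. It has size at most $\mathfrak c$, so it has a model. The $\sigma$-reduct of that model is as required. ∎

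**Lemma 2** (Hennessy–Milner property). $F$-saturated pointed $\sigma$-structures that satisfy the same $F$-formulas are $\sim_F$-equivalent.

*Proof.* For $\mathrm{GF}$, let $Z$ consist of all partial maps from $A$ to $B$ that preserve all guarded formulas. Let $f\in Z$ and let $U\subseteq A$ be guarded. List $U\cap\operatorname{dom}f$ as $\bar c$ and the rest of $U$ as $\bar d$. If $\bar d$ is empty, restrict $f$. Otherwise, let $\gamma_0$ be an atom guarding $\bar c\bar d$, and let $\psi_1,\psi_2,\dots$ enumerate the guarded formulas true of $\bar c\bar d$. Then $B\models\exists\bar y\,\gamma_n(f\bar c,\bar y)$ for every $n$. Saturation gives $\bar e$ such that $\bar c\bar d\mapsto f(\bar c)\bar e$ is in $Z$. The back condition is symmetric.

For $\mathrm{FO}^k$, use the formula-preserving maps of size at most $k$, and the chain enumerating the type of a one-point extension. For $\mathrm{ML}[\forall]$, relate points with the same theory, and use the chain enumerating the theory of a successor. The global diamond makes this bisimulation global. ∎

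By the two lemmas and invariance, pointed structures with the same $F[\sigma]$-theory agree on $\varphi$. So the $F[\sigma]$-theory of any model of $\varphi$ implies $\varphi$, and by compactness a single formula of that theory does. Let $\Theta$ be the countable set of $F[\sigma]$-formulas that imply $\varphi$. Then $\{\varphi\}\cup\{\neg\theta:\theta\in\Theta\}$ is unsatisfiable. By compactness, $\varphi$ is equivalent to a finite disjunction of members of $\Theta$. This proves Theorem A. ∎

## 4. The quantifier

We now turn to Theorem B. The *guarded case* covers $\mathrm{ML}[\forall]$ and $\mathrm{GF}$, which will share one quantifier. The *two-variable case* covers $\mathrm{FO}^2$.

A *graph* is a possibly empty structure for $\{R,P,S\}$, with $R$ binary and $P,S$ unary. The *neighbours* of a point are its $R$-successors in the guarded case. In the two-variable case they are its $R$-successors and $R$-predecessors. The *cone* $\langle a\rangle$ is the set of points reachable from $a$ in zero or more steps to neighbours. Thus in the two-variable case, cones are connected components.

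Define
$$\beta_0(x)=P(x),\qquad \beta_{n+1}(x)=\exists y\,(R(x,y)\wedge S(y)\wedge\beta_n(y)).$$
For a point $a$ of a graph we use the following terms.

- The *colour* $r(a)\in2^\omega$ has $n$-th bit $1$ exactly when $\beta_n(a)$ holds.
- The point $a$ is *dense* if the colours of its successors form a dense subset of $2^\omega$.
- The point $a$ is *rich* if every point of $\langle a\rangle$ is dense.
- The *name* $\nu(a)$ consists of the truth values of $P(a)$ and $S(a)$, together with the set $\{r(b):R(a,b)\}$.
- The *chart* of $a$ is $\Gamma(a)=\{(\nu(b),\nu(c)): b,c\in\langle a\rangle,\ R(b,c)\}$.

All of these depend only on the graph induced on $\langle a\rangle$. If $a$ is rich, every point of its cone has a successor, so the names occurring in $\Gamma(a)$ are exactly the names of the points of $\langle a\rangle$.

For a graph $G$, put
$$V(G)=\{\Gamma(a): a\text{ is rich and fewer than }\mathfrak c\text{ colours occur in }\langle a\rangle\}.$$
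Let the *invariant* $I(G)$ be the class of $V(G)$, among sets of charts, modulo finite symmetric difference. Write $0$ for the class of finite sets. Our quantifier will be
$$Q=\{G:I(G)\in H\},$$
where $H$ is a set of nonzero invariants chosen in Section 6.

An *interpretation* is a tuple $j=(D_j(x),R_j(x,y),P_j(x),S_j(x))$. Here $D_j,P_j,S_j$ are $F$-formulas, and $R_j$ is:

- for $\mathrm{ML}[\forall]$, an atom $E(x,y)$ with $E$ a binary symbol;
- for $\mathrm{GF}$, a finite disjunction of guarded formulas $\exists\bar z(\alpha\wedge\psi)$, where the atom $\alpha$ contains $x$, $y$ and the possibly empty tuple $\bar z$;
- for $\mathrm{FO}^2$, any two-variable formula.

In a structure $A$, the interpretation defines a graph $A^j$ with domain $D_j(A)$. Notions computed in $A^j$ carry the index $j$, as in $r_j$, $\nu_j$ and "$j$-rich". Let $o$ be an interpretation with $D_o=\bot$, so that always $I(A^o)=0$.

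The sentence $Qj$ says that $A^j\in Q$. The logic $F(Q)$ consists of the Boolean combinations of $F$-formulas and sentences $Qj$.

**Lemma 3.** For every choice of $H$, parts 1 and 2 of Theorem B hold.

*Proof.* Renaming or relativising an interpretation gives an interpretation. Since each $Qj$ is a sentence, it can be moved out of the scope of a quantifier by a case distinction on its truth value. The rest of part 1 is immediate.

Suppose $(A,\bar a)\sim_F(B,\bar b)$ via $Z$. For $\mathrm{ML}[\forall]$, restrict $Z$ to $A^j\times B^j$. Otherwise, relate $a\in A^j$ to $f(a)$ for every $f\in Z$ defined at $a$. This gives a global bisimulation between $A^j$ and $B^j$. For $\mathrm{GF}$, the reason is that every edge of these graphs lies in a guarded set. For $\mathrm{FO}^2$, it is also a bisimulation for $R^{-1}$.

Related points have the same colour, and hence also the same name. If $a$ and $b$ are related, every point and edge of either cone is matched in the other. So $a$ and $b$ agree on richness, on the colours in their cones, and on their charts. Hence $V(A^j)=V(B^j)$. ∎

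Formulas and interpretations of $\mathrm{ML}[\forall]$ are guarded. So for part 3 it is enough to treat $\mathrm{GF}$ and $\mathrm{FO}^2$, and from now on $F$ is one of these.

## 5. Models with unique names

### 5.1 Comparing interpretations

For interpretations $j,k$, let $\Delta_{jk}(x)$ say that $x\in A^j$ and at least one of the following holds:

- $x\notin A^k$;
- $A^j$ and $A^k$ disagree on $P(x)$ or on $S(x)$;
- they give $x$ different sets of successors;
- in the two-variable case, they give $x$ different sets of predecessors.

If no point of $\langle a\rangle_j$ satisfies $\Delta_{jk}$, then $\langle a\rangle_j=\langle a\rangle_k$, with the same induced graph.

Up to equivalence, $F$ is closed under forming $\exists y(R_j(x,y)\wedge\chi(x,y))$ from $\chi$. Consequently $\Delta_{jk}$ and each bit of $r_j$ are expressed by $F$-formulas. Being $j$-dense and being $j$-rich are expressed by sets of $F$-formulas.

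For the rest of this section fix:

- an infinite cardinal $\kappa<\mathfrak c$ and a vocabulary $\tau$ of size at most $\kappa$, so that there are at most $\kappa$ interpretations;
- a pointed $\tau$-structure $(N,\bar a)$ that is $\kappa^+$-saturated in the first-order sense;
- a set $X$ of fewer than $\mathfrak c$ colours;
- an ordinal $\lambda\in\{\omega,\mathfrak c\}$.

By saturation, a $j$-dense point of $N$ has $j$-successors of every colour.

In the guarded case put $M=\varnothing$. In the two-variable case fix $M\preceq N$ of size at most $\kappa$. Call $a\in N^j$ *$j$-free* if $\langle a\rangle_j\cap M=\varnothing$. A *separator for $(j,k)$* is a $j$-free, $j$-rich point of $N$ that satisfies $\Delta_{jk}$. Choose one separator for each pair that has one.

**Lemma 4.** If $(j,k)$ has no separator, then $N$ satisfies a first-order sentence such that $V(A^j)\setminus V(A^k)$ is finite in each of its models $A$.

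*Proof.* Being a separator is expressed by a set of first-order formulas with parameters in $M$. By saturation, some finite subset is not realised. So there are a formula $\theta(x)$ implied by $j$-richness, a number $d$, and $m_1,\dots,m_l\in M$ such that $N$ satisfies:

> From every $x$ with $\theta(x)\wedge\Delta_{jk}(x)$, some $m_i$ is reachable in at most $d$ steps to $j$-neighbours.

Quantify the $m_i$ existentially. Let $A$ be a model of the resulting sentence, and fix $l$ points witnessing it. If the cone of a $j$-rich point avoids these points, then no point of that cone satisfies $\Delta_{jk}$. So its chart, if it is in $V(A^j)$, is also in $V(A^k)$.

In the guarded case $l=0$. In the two-variable case distinct cones are disjoint, so at most $l$ cones remain. ∎

### 5.2 The construction

Starting from $M$, we build a set $B\supseteq M$ and a map $h:B\to N$ that is the identity on $M$.

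To *add a piece* means to choose $N'\preceq N$ of size at most $\kappa$ containing $M$, and to create a new $h$-preimage for each element of $N'\setminus M$. The piece consists of $M$ and these preimages. To add a piece *at* an existing point $x\notin M$ means the same, except that we require $h(x)\in N'$ and use $x$ itself as its preimage. Thus $h$ maps each piece bijectively onto an elementary substructure of $N$.

A colour is *fresh* at a given moment if it is not in $X$ and is not $r_j(h(x))$ for any $j$ and any point $x$ then present. At each stage $\alpha<\lambda$ we do the following.

1. Add a *root piece*. Its image must contain $\bar a$ and all chosen separators. For every $j$ and every $j$-dense $m\in M$, it must also contain a $j$-successor of $m$ with fresh $j$-colour.
2. *Treat* every point $x$ created during this stage, one at a time, by adding a piece at $x$. For every $j$ such that $h(x)$ is $j$-dense, its image must contain a $j$-successor of $h(x)$ with fresh $j$-colour.

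Step 2 takes $\omega$ rounds. The first round treats the new points of the root piece in some well-order. Each later round does the same for the points created in the preceding round.

The set $C_\alpha$ of points created at stage $\alpha$ has size at most $\kappa$. So at every moment fewer than $\mathfrak c$ colours fail to be fresh, and the construction can proceed. A point outside $M$ lies in just two pieces: the one that created it and the one added at it.

We make $B$ a $\tau$-structure. A tuple contained in a piece belongs to a relation exactly when its $h$-image does. In the guarded case, no other tuple belongs to any relation.

In the two-variable case, consider each pair of points that share no piece, and order it as $(x,y)$. Put $b=h(y)$. Then $b\notin M$. Since $M\preceq N$, some ultrafilter on $M$ contains $\theta(M)$ for every $\theta\in\operatorname{tp}(h(x)/M)$. Let $a\in N$ realise the limit type of this ultrafilter over $M\cup\{b\}$. This standard coheir construction gives:

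$(*)$ The points $a$ and $h(x)$ have the same type over $M$, and every formula over $M\cup\{b\}$ true of $a$ is true of some element of $M$.

In particular $a\ne b$. Give $(x,y)$ the atomic type of $(a,b)$. This agrees with the atomic types already given to $x$ and $y$. Call $(a,b)$ the *image* of $(x,y)$, and $(b,a)$ the image of $(y,x)$. The image of a pair within a piece is its $h$-image.

For nonempty $Y\subseteq\lambda$, let $B_Y$ be the substructure on $M\cup\bigcup_{\alpha\in Y}C_\alpha$. Its pieces are those added at stages in $Y$.

**Lemma 5.** If $\psi$ is an $F$-formula and $\bar x$ lies in a piece of $B_Y$, then $B_Y\models\psi(\bar x)$ if and only if $N\models\psi(h\bar x)$.

*Proof.* We use induction on $\psi$. Only existential quantifiers need attention. A witness in $N$ can be found in the image of the given piece, by elementarity, and pulled back.

For the converse in the guarded case, a witness in $B_Y$ lies in one piece with the values of all the free variables, because they satisfy the guard. The induction hypothesis applies to that piece.

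In the two-variable case, we prove the stronger claim that every pair satisfies the same formulas as its image. Each coordinate of the image of $(x,y)$ has the same first-order type as $h(x)$ or $h(y)$, respectively. If $B_Y\models\chi(x,y)$, then by induction $N\models\chi(a,b)$ for the image $(a,b)$, and hence $N\models\exists v\,\chi(h(x),v)$. Together with the first paragraph, this completes the induction. ∎

In particular, $x\in B_Y$ and $h(x)$ agree on membership in the $j$-th graph, on $j$-colour, $j$-density and $j$-richness, and on $\Delta_{jk}$. Call $x$ *$j$-free* if $h(x)$ is.

**Lemma 6.** Let $x\in B_Y^j$.

(a) If $x$ is $j$-free, every $j$-neighbour of $x$ is $j$-free and shares a piece with $x$.

(b) If $x$ is not $j$-free, then $\langle x\rangle_j$ meets $M$.

*Proof.* (a) If a neighbour $y$ shares a piece with $x$, then $h(y)$ is a neighbour of $h(x)$, so it is $j$-free. In the guarded case, every neighbour shares a piece with $x$.

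In the two-variable case, suppose two $j$-adjacent points share no piece. Let $(a,b)$ be their image, ordered as in $(*)$. Then $a$ is $j$-adjacent to $b$, so some $m\in M$ is $j$-adjacent to $b$. Both $a$ and $b$ are therefore within two steps of $m$. This is a property of their types over $M$, so neither of the two original points is $j$-free.

(b) There is a path in $N^j$ from $h(x)$ to some $m\in M$. By elementarity, there is one in the image of any piece containing $x$. Pull it back using Lemma 5. ∎

So if $x\in C_\alpha$ is $j$-free, its cone lies in $C_\alpha$. Its cone, name and chart are the same in every $B_Y^j$ with $\alpha\in Y$, and we use them without mentioning $Y$.

### 5.3 Recovering a graph from its names

**Lemma 7** (Unique names). Let $x$ be $j$-free and $j$-dense, and let $y$ be $k$-free and $k$-dense. If $\nu_j(x)=\nu_k(y)$, then $x=y$.

*Proof.* Otherwise we may assume by symmetry that $y$ was treated after $x$. By Lemma 6(a), all $j$-successors of $x$ were present before $y$ was treated. So no colour in $\nu_j(x)$ was fresh at that moment. But $\nu_k(y)$ contains a colour that was. ∎

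**Lemma 8** (Recovery). Let $x\in C_\alpha$ be $j$-free and $j$-rich. Suppose that $Y$ contains an ordinal greater than $\alpha$ and that $\Gamma_j(x)\in V(B_Y^k)$. Then $\alpha\in Y$ and $B_Y\models\neg\Delta_{jk}(x)$.

*Proof.* Write $\Gamma_j(x)=\Gamma_k(y)$, where $y\in B_Y$ is $k$-rich.

Suppose $y$ is not $k$-free. By Lemma 6(b), its cone contains some $m\in M$, which is $k$-dense. The name of $m$ then contains a colour that was fresh at the start of a stage after $\alpha$. But every colour occurring in $\Gamma_j(x)$ is the $j$-colour of a point of $C_\alpha$. This contradiction shows that $y$ is $k$-free.

All points of the two cones are therefore free and dense in their respective graphs, and the same names occur in both cones. By Lemma 7, the cones are the same set $C$, and $\nu_j$ and $\nu_k$ are the same injective function on $C$. In particular $x\in B_Y$, so $\alpha\in Y$.

The names determine $P$ and $S$ on $C$. By injectivity, the common chart determines $R$ on $C$. Since $C$ is closed under neighbours in both graphs, $\Delta_{jk}(x)$ fails. ∎

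**Proposition 9.**

(a) Suppose $Y$ has no largest element and $I(B_Y^j)=I(B_Y^k)$. Then $N$ satisfies a first-order sentence all of whose models $A$ have $I(A^j)=I(A^k)$.

(b) Every chart in $V(B_Y^j)$ involves a colour outside $X$.

(c) Let $\lambda=\mathfrak c$, and let $Y,Y'$ have size $\mathfrak c$ and infinite symmetric difference. If $I(B_Y^j)=I(B_{Y'}^j)$, then this invariant is $0$.

*Proof.* Suppose a pair $(j,k)$ has a separator. Let $x_\alpha$ be the copy of the chosen separator in the root piece of stage $\alpha$, and put $e_\alpha=\Gamma_j(x_\alpha)$. The point $x_\alpha$ is $j$-rich and its cone has at most $\kappa$ points. So $e_\alpha\in V(B_Y^j)$ whenever $\alpha\in Y$. By Lemma 7, the $e_\alpha$ are pairwise distinct.

(a) If $(j,k)$ has a separator, each $x_\alpha$ satisfies $\Delta_{jk}$. By Lemma 8, no $e_\alpha$ with $\alpha\in Y$ lies in $V(B_Y^k)$, contrary to the hypothesis. So $(j,k)$ has no separator, and by symmetry neither has $(k,j)$. Take the conjunction of the two sentences given by Lemma 4.

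(b) Every $j$-dense point of $B_Y$ has a $j$-successor whose colour was chosen fresh. It was supplied by step 1 if the point lies in $M$, and by step 2 otherwise.

(c) We may assume that $Y\setminus Y'$ is infinite. Suppose $V(B_Y^j)\ne\varnothing$, and take a $j$-rich point $y\in B_Y$ whose cone has fewer than $\mathfrak c$ colours. A $j$-dense point of $M$ has successors of $\mathfrak c$ different colours in $B_Y^j$, since it receives a fresh one at each stage in $Y$. So $\langle y\rangle_j$ avoids $M$, and $y$ is $j$-free by Lemma 6(b).

Thus $h(y)$ is a separator for $(j,o)$. Form the charts $e_\alpha$ for this pair. As $Y'$ is unbounded in $\mathfrak c$, Lemma 8 with $k=j$ gives
$$e_\alpha\in V(B_Y^j)\setminus V(B_{Y'}^j)\qquad\text{for all }\alpha\in Y\setminus Y'.$$
This contradicts the hypothesis. Hence $V(B_Y^j)=\varnothing$. ∎

## 6. Proof of Theorem B

Fix a vocabulary $\tau^*\supseteq\{R,P,S\}$ with $\mathfrak c$ symbols of each permitted arity. A *task* is a triple $(\tau,p,t)$ such that:

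- $\tau\subseteq\tau^*$ has size less than $\mathfrak c$;
- $p$ is the complete first-order theory of a pointed $\tau$-structure;
- $t$ maps the interpretations over $\tau$ to $\{0,1\}$, with $t(o)=0$;
- $t(j)=t(k)$ whenever $p$ contains a sentence all of whose models $A$ have $I(A^j)=I(A^k)$.

This definition does not involve $H$.

**Proposition 10.** There is a set $H$ of nonzero invariants such that every task $(\tau,p,t)$ has a *solution*: a pointed $\tau$-structure $(B,\bar b)$ that satisfies the $F$-formulas in $p$, and such that
$$I(B^j)\in H\iff t(j)=1\qquad\text{for all }j.$$
If $\tau$ is countable, the solution can be taken countable.

*Proof.* There are at most $\mathfrak c$ tasks with countable vocabulary, and at most $2^{\mathfrak c}$ tasks in all. List those with countable vocabulary first, in order type at most $\mathfrak c$. Then list the others, in order type at most $2^{\mathfrak c}$.

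For each task in turn we choose $(B,\bar b)$ such that:

(i) it satisfies the $F$-formulas in $p$;

(ii) $I(B^j)=I(B^k)$ implies $t(j)=t(k)$;

(iii) no nonzero $I(B^j)$ is the invariant of a graph interpreted in a previously chosen structure.

Let $\kappa=|\tau|+\aleph_0$, and let $(N,\bar a)$ be a $\kappa^+$-saturated model of $p$. We shall take $B=B_Y$ from Section 5, where $Y$ has no largest element, and let $\bar b$ be the copy of $\bar a$ in one of its root pieces. Then (i) follows from Lemma 5. Condition (ii) follows from Proposition 9(a) and the definition of a task. It remains to arrange (iii).

*Countable $\tau$.* Fewer than $\mathfrak c$ structures have been chosen, all countable and with countable vocabularies. So the set $X$ of colours occurring in the graphs interpreted in them has size less than $\mathfrak c$. Use this $X$ and $Y=\lambda=\omega$. Then $B$ is countable. By Proposition 9(b), each $V(B^j)$ is disjoint from all the earlier sets of charts, which gives (iii).

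*Uncountable $\tau$.* Use $X=\varnothing$ and $\lambda=\mathfrak c$. Partition $\mathfrak c$ into $\mathfrak c$ blocks of size $\mathfrak c$, and let $Y$ range over the $2^{\mathfrak c}$ nonempty unions of blocks. Fewer than $2^{\mathfrak c}$ invariants have appeared so far. For each nonzero one and each $j$, Proposition 9(c) shows that it equals $I(B_Y^j)$ for at most one $Y$. Thus fewer than $2^{\mathfrak c}$ choices of $Y$ violate (iii). Choose any other.

Finally, let $H$ consist of all $I(B^j)$ such that $B$ was chosen for a task with $t(j)=1$. By (ii) and $t(o)=0$, we have $0\notin H$.

Suppose $B$ was chosen for $(\tau,p,t)$ and $I(B^j)\in H$. By (iii), a nonzero invariant arises from at most one task. So $I(B^j)=I(B^k)$ for some $k$ with $t(k)=1$, and (ii) gives $t(j)=1$. Hence every chosen structure is a solution. ∎

Define $Q$ from this $H$. Parts 1 and 2 of Theorem B hold by Lemma 3.

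**Proof of part 3.** Let $\Sigma$ be a finitely satisfiable set of fewer than $\mathfrak c$ formulas of $F(Q)$. After renaming, the symbols occurring in it form a vocabulary $\tau\subseteq\tau^*$ of size at most $|\Sigma|+\aleph_0$.

For each finite $s\subseteq\Sigma$, choose a model $(A_s,\bar a_s)$ of $s$. Take an ultrafilter $\mathcal U$ on the set of these $s$ that contains $\{s:\psi\in s\}$ for every $\psi\in\Sigma$. Let $p$ be the first-order theory of the ultraproduct, and put
$$t(j)=1\iff\{s:A_s\models Qj\}\in\mathcal U.$$

We check that $(\tau,p,t)$ is a task. We have $t(o)=0$ because $0\notin H$. If a sentence in $p$ guarantees $I(A^j)=I(A^k)$, then by Łoś's theorem it holds in $\mathcal U$-almost every $A_s$. So $t(j)=t(k)$.

A solution of this task gives every $F$-formula and every sentence $Qj$ the truth value it has in $\mathcal U$-almost every $(A_s,\bar a_s)$. The same then holds for Boolean combinations, so the solution satisfies $\Sigma$. It can be taken countable when $\Sigma$ is countable.

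**Proof of part 4.** We first show that $Q$ contains a nonempty graph. Let $D\subseteq2^\omega$ be countable, dense, and closed under the shift $u\mapsto u^+$, where $u^+(n)=u(n+1)$. Define a graph $G_D$ on $D\times\{0,1\}$ as follows:

- $P(u,i)$ holds if and only if $u(0)=1$;
- $S(u,i)$ holds if and only if $i=1$;
- the successors of $(u,i)$ are $(u^+,1)$ and all $(v,0)$ with $v\in D$.

By induction on $n$, the formula $\beta_n$ holds at $(u,i)$ exactly when $u(n)=1$. So $(u,i)$ has colour $u$, and the colours of its successors form exactly the set $D$. Hence every point is rich, its cone is countable, and its chart determines $D$.

Let $A$ be the disjoint union of the graphs $G_D$ for infinitely many different $D$. Then $I(A)\ne0$. Let $p$ be the theory of $A$, pointed arbitrarily, and put $t(j)=1$ exactly when $I(A^j)\ne0$. This defines a task over $\{R,P,S\}$. A solution $B$ satisfies $Q\iota$, where $\iota$ is the identity interpretation. This interpretation is available in all three logics.

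Let $B'$ be an $\omega$-saturated elementary extension of $B$. Every dense point of $B'$ has successors of all $\mathfrak c$ colours, so $V(B')=\varnothing$. Thus $B\models Q\iota$ and $B'\not\models Q\iota$. This completes the proof of Theorem B. ∎

## References

1. H. Andréka, I. Németi and J. van Benthem, Modal languages and bounded fragments of predicate logic, *Journal of Philosophical Logic* 27 (1998).
2. J. van Benthem, A new modal Lindström theorem, *Logica Universalis* 1 (2007).
3. J. van Benthem, B. ten Cate and J. Väänänen, Lindström theorems for fragments of first-order logic, *Logical Methods in Computer Science* 5(3:3) (2009), 1–27. Extended abstract in LICS 2007.
4. C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
5. J. Härtter and M. Otto, A class of generalised quantifiers for k-variable logics, arXiv:2602.01216 (2026).
6. P. Lindström, On extensions of elementary logic, *Theoria* 35 (1969).
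7. M. Otto, Invariance and expressiveness: modal variations, arXiv:2611.26244 (2026).
8. M. Otto and R. Piro, A Lindström characterisation of the guarded fragment and of modal logic with a global modality, *Advances in Modal Logic* 7 (2008), 273–287.
9. M. de Rijke, A Lindström theorem for modal logic, in *Modal Logic and Process Algebra*, CSLI, 1995.
10. S. Shelah and J. Väänänen, Positive logics, *Archive for Mathematical Logic* 62 (2023).
11. R. Zoghifard and M. Pourmahdian, First-order modal logic: frame definability and Lindström theorems, arXiv:1602.00201 (2016).
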